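\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\cb}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\real}{Re}

\title{Localized semiclassical states for nonlinear Dirac equations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nonlinear Dirac equation
\[
 -i\eps\,\alpha\cdot\nabla u+a\beta u+V(x)u=f(|u|)u,\qquad x\in\R^3,
\]
with a superlinear term of subcritical or critical growth. A theorem of Bartsch and Xu provides solutions that concentrate, as $\eps\to0$, at a local minimum, a local maximum or a saddle point of $V$. We give a short and self-contained proof of it. The position of the spike is treated as an independent variable, and the unmodified energy is deformed near the ground states of a single limit problem. No truncation, Lagrange multiplier or decomposition into several bumps is needed.
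\end{abstract}

\section{Introduction}

Standing waves of the nonlinear Schr\"odinger equation in the semiclassical regime solve
\[
 -\eps^2\Delta u+V(x)u=g(u)
\]
with $\eps>0$ small. Solutions that form a spike at a critical point of $V$ were first constructed by Floer and Weinstein \cite{FW}, by a Lyapunov--Schmidt reduction. If the ground states of the limit problem are not known to be nondegenerate, one turns to variational methods; see \cite{BJ,DF1} for minima of $V$ and \cite{BT,DPR,DF2} for maxima and saddle points.

In the relativistic setting, standing waves lead to the nonlinear Dirac equation
\begin{equation}\label{eq:main}
 -i\eps\,\alpha\cdot\nabla u+a\beta u+V(x)u=f(|u|)u,\qquad u\in H^1(\R^3,\C^4).
\end{equation}
Here $a>0$, $\alpha\cdot\nabla=\sum_{k=1}^3\alpha_k\partial_k$, and $\alpha_1,\alpha_2,\alpha_3,\beta$ are the Dirac matrices: they are Hermitian, anticommute with each other, and have square $1$. The energy of \eqref{eq:main} is strongly indefinite, and a linear growth of $f$ is already critical.

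Let us recall what is known. The study of concentration for Dirac equations began with Ding \cite{Ding}. Global minima of $V$ were treated in \cite{DLR} and, for critical growth, in \cite{DR}. For local minima we refer to \cite{DX} and to the more recent paper \cite{CG}. Local maxima and saddle points were reached by Bartsch and Xu \cite{BX}, and we know of no other proof of their theorem. Following the scheme of \cite{DPR}, they truncate the nonlinearity and estimate a min-max value from below by minimizing under a barycenter constraint. This estimate is the hard part of \cite{BX}. It requires a bound for the Lagrange multiplier, a decomposition of the minimizers into bumps, and a splitting property of the reduction map.

The proof given here avoids these steps. We work with the potential $V(y+\eps x)$ and regard $y\in\R^3$ as an additional unknown. The derivative of the energy in $y$ then detects $\nabla V$ at order $1$ instead of order $\eps$. Consequently the gradient is bounded away from zero, uniformly in $\eps$, on a shell around the ground states located at the critical point, at energies near theirs. A descending flow cannot cross this shell, so the whole argument takes place in a small neighborhood of these ground states. There, any loss of compactness has small norm, and one elementary estimate (Lemma~\ref{lem:small}) yields both the Palais--Smale condition and the lower bound for the energy. The restriction on the critical coefficient enters only once, in the limit problem.

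Several of these ideas come from earlier work. The deformation near a compact set of ground states is that of Byeon and Jeanjean \cite{BJ}. Byeon and Tanaka \cite{BT} combined it with a translation flow in order to reach saddle points. Adding a group parameter to the unknowns goes back to Jeanjean \cite{J}. It was done with translations by Cingolani and Tanaka \cite{CT} for the Choquard equation, and theirs is the method closest to ours. In \cite{BT,CT} the tails of the functions have to be kept small during the deformation; Lemma~\ref{lem:small} makes this unnecessary here. The reduction to a sphere is due to Szulkin and Weth \cite{SW}, the barycenter is of the type used in \cite{BW,CP}, and the linking of $X$ with $X^\perp$, as well as the level estimate for critical growth, follow \cite{BX}. Everything we need from these papers is proved below.

The theorem is stated in Section~\ref{sec:result}. Section~\ref{sec:prelim} contains the variational setting and Section~\ref{sec:limit} deals with the limit problem. In Section~\ref{sec:aug} we add the variable $y$ and prove a local Palais--Smale condition. Solutions are found in Section~\ref{sec:minmax}, using a lower estimate whose proof is given in Section~\ref{sec:key}. Their shape is determined in Section~\ref{sec:profile}.

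\section{The main result}\label{sec:result}

We write $|\cdot|_q$ for the norm of $L^q$. The hypotheses are those of \cite{BX}. The potential satisfies
\begin{itemize}
\item[$(V0)$] $V:\R^3\to\R$ is Lipschitz continuous and $|V|_\infty<a$,
\end{itemize}
and one of the following two conditions.
\begin{itemize}
\item[$(V1)$] $V$ is of class $C^1$ near $0$ and has an isolated local maximum or minimum at $0$.
\item[$(V2)$] $V$ is of class $C^2$ near $0$ and has an isolated critical point at $0$. For some linear subspace $X\subset\R^3$, this point is a strict local maximum of $V|_X$ and a strict local minimum of $V|_{X^\perp}$.
\end{itemize}
In case $(V1)$ we put $X=\R^3$ for a maximum and $X=\{0\}$ for a minimum. With $F(s)=\int_0^sf(t)t\,dt$, the conditions on the nonlinearity are:
\begin{itemize}
\item[$(f1)$] $f\in C[0,\infty)\cap C^1(0,\infty)$, $f(0)=0$, and $f'>0$ on $(0,\infty)$.
\item[$(f2)$] $f(s)\ge\kappa s+\lambda s^{p-2}$ for $s>0$ and $\lim_{s\to\infty}f'(s)=\kappa$, where $\lambda>0$, $2<p<3$ and $0\le\kappa<\bar\kappa$. The constant $\bar\kappa=\bar\kappa(V,\lambda,p)$ is given in \eqref{eq:kappa}.
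\item[$(f3)$] $0<\theta F(s)\le f(s)s^2+\frac{\theta-2}{3}\kappa s^3$ for all $s>0$ and some $\theta>2$.
\end{itemize}

\begin{Thm}[{\cite[Theorem 2.1]{BX}}]\label{thm:main}
Let $(V0)$, either $(V1)$ or $(V2)$, and $(f1)$--$(f3)$ hold. For every sufficiently small $\eps>0$ there is a solution $u_\eps$ of \eqref{eq:main} such that:
\begin{itemize}
\item[$(i)$] $|u_\eps|$ attains its maximum at a point $x_\eps$, with $x_\eps\to0$ as $\eps\to0$, and
\[
 |u_\eps(x)|\le C\exp\Big(-\frac c\eps|x-x_\eps|\Big)
\]
for constants $C,c>0$ that do not depend on $\eps$.
\item[$(ii)$] Every sequence $\eps_n\to0$ has a subsequence along which $U_\eps(x)=u_\eps(\eps x+x_\eps)$ converges uniformly to a least energy solution $U$ of
\begin{equation}\label{eq:limit}
 -i\alpha\cdot\nabla U+a\beta U+V(0)U=f(|U|)U.
\end{equation}
\end{itemize}
\end{Thm}

\begin{Rem}
a) Two points of the statement are read as in its original proof. In $(V1)$, ``isolated'' means that $V$ has no other critical point near $0$; this is used in Case~1 of the proof of \cite[Proposition 8.1]{BX}. The convergence in $(ii)$ is stated in \cite{BX} without mention of subsequences, but it is obtained there along subsequences, in the same proposition. No uniqueness result for \eqref{eq:limit} is available.

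b) We never use $(f3)$, and in $(V2)$ class $C^1$ suffices. All we need of $f$ is that it is continuous and strictly increasing, with $f(0)=0$, $f(s)\ge\lambda s^{p-2}$, and $f(s)/s\to\kappa<\bar\kappa$ as $s\to\infty$.
\end{Rem}

\section{Preliminaries}\label{sec:prelim}

The operator $D=-i\alpha\cdot\nabla+a\beta$ is self-adjoint in $L^2=L^2(\R^3,\C^4)$ with domain $H^1$, and $D^2=-\Delta+a^2$. We consider $E=H^{1/2}(\R^3,\C^4)$ as a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm
\[
 \|u\|^2=\big||D|^{1/2}u\big|_2^2=\int(a^2+|\xi|^2)^{1/2}|\hat u|^2\,d\xi\ \ge\ a|u|_2^2 .
\]
It embeds into $L^q$ for $2\le q\le3$, and compactly into $L^q_{loc}$ for $q<3$. Approximating $g$ by bounded functions with compact support we see that
\begin{equation}\label{eq:weak}
 z_n\weakto0\text{ in }E\quad\Longrightarrow\quad\int g\,|z_n|\to0\quad\text{for every }g\in L^2+L^{3/2}.
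\end{equation}
The positive and negative spectral subspaces of $D$ give an orthogonal splitting $E=E^+\oplus E^-$, $u=u^++u^-$, which commutes with translations. We set $u^*=u^+-u^-$ and denote the unit sphere of $E^+$ by $\Sigma$.

Let $S=\frac34(2\pi^2)^{2/3}$ be the best constant in $S|u|_6^2\le|\nabla u|_2^2$. The constant in $(f2)$ is
\begin{equation}\label{eq:kappa}
 \bar\kappa=A^{3/2}(6\gamma_V)^{-1/2},\qquad
 A=\Big(1-\frac{|V|_\infty^2}{a^2}\Big)^{1/2}S^{1/2},\qquad
 \gamma_V=\inf_{v\in\Sigma}\ \sup_{\R v\oplus E^-}J,
\end{equation}
where $J(u)=\frac12\langle u^*,u\rangle+\frac12(\sup V)|u|_2^2-\frac\lambda p|u|_p^p$.

For a parameter $\mu=(\eps,y)\in[0,\infty)\times\R^3$ we define
\[
 Q_\mu(u,z)=\langle u^*,z\rangle+\real\int V(y+\eps x)\,u\cdot\bar z\,dx,\qquad
 I_\mu(u)=\frac12Q_\mu(u)-\int F(|u|)\,dx,
\]
where $Q_\mu(u)=Q_\mu(u,u)$. For every $\tau>0$ we have
\begin{equation}\label{eq:growth}
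 f(s)\le\tau+C_\tau s .
\end{equation}
Hence $I_\mu\in C^1(E)$, and its critical points are the weak solutions of
\begin{equation}\label{eq:mu}
 Du+V(y+\eps x)u=f(|u|)u .
\end{equation}
With $\sigma=1-|V|_\infty/a>0$ there holds $Q_\mu(z,z^*)\ge\sigma\|z\|^2$. In particular $\pm Q_\mu(z)\ge\sigma\|z\|^2$ for $z\in E^\pm$. If $\mu_n\to\mu$, then $V(y_n+\eps_nx)u\to V(y+\eps x)u$ in $L^2$ for each $u\in E$. Therefore $I_\mu(u)$ is continuous in $(\mu,u)$, and $\mu_n\to\mu$, $z_n\weakto0$ imply
\begin{align}
 Q_{\mu_n}(u+z_n)&=Q_\mu(u)+Q_{\mu_n}(z_n)+o(1),\label{eq:Q1}\\
 I_{\mu_n}'(u+z_n)[z_n^*]&\ge\sigma\|z_n\|^2-\int f(|u+z_n|)\,|u+z_n|\,|z_n^*|+o(1).\label{eq:Q2}
\end{align}

The next lemma says that a small remainder can neither lower the energy nor survive in a Palais--Smale sequence, even for critical growth.

\begin{Lem}\label{lem:small}
There is $r>0$ such that the following holds whenever $u\in E$, $\mu_n\to\mu$, $z_n\weakto0$ and $\|z_n\|\le r$.
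\begin{itemize}
\item[a)] If $z_n\in E^+$, then $\liminf I_{\mu_n}(u+z_n)\ge I_\mu(u)$.
\item[b)] If $I_{\mu_n}'(u+z_n)\to0$, then $z_n\to0$ in $E$.
\end{itemize}
\end{Lem}

\begin{proof}
Take $\tau=a\sigma/4$ in \eqref{eq:growth}. For $0\le s\le1$,
\[
 f(|u+sz_n|)\,|u+sz_n|\le g_n:=\tau|z_n|+2C_\tau|z_n|^2+\big(\tau|u|+2C_\tau|u|^2\big).
\]
The bracket is a fixed element of $L^2+L^{3/2}$, and $z_n^*\weakto0$. By H\"older's inequality and \eqref{eq:weak},
\[
 \int g_n|z_n^*|\le\Big(\frac\sigma4+C\|z_n\|\Big)\|z_n\|^2+o(1)\le\frac\sigma2\|z_n\|^2+o(1),
\]
if we choose $r=\sigma/(4C)$. Now b) follows from \eqref{eq:Q2}. In a) we have $z_n^*=z_n$ and $Q_{\mu_n}(z_n)\ge\sigma\|z_n\|^2$, so the claim follows from \eqref{eq:Q1} and $F(|u+z_n|)\le F(|u|)+g_n|z_n|$.
\end{proof}

We remove the indefinite directions as in \cite{SW}. For $v\in E^+\setminus\{0\}$ let
\[
 E(v)=\{tv+w:\ t\ge0,\ w\in E^-\},\qquad \Psi_\mu(v)=\sup_{E(v)}I_\mu .
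\]

\begin{Prop}\label{prop:red}
\begin{itemize}
\item[a)] The supremum is attained at exactly one point $m_\mu(v)=t_\mu(v)v+w_\mu(v)$, and $\|m_\mu(v)^+\|^2\ge\Psi_\mu(v)\ge c_0$ with a constant $c_0>0$. Every critical point $u\ne0$ of $I_\mu$ satisfies $u^+\ne0$ and $u=m_\mu(u^+)$.
\item[b)] $m_\mu(v)$, $t_\mu(v)$ and $\Psi_\mu(v)$ are continuous in $(\mu,v)$. If $v_n\weakto v\ne0$, then $m_{\mu_n}(v_n)$ is bounded.
\item[c)] $\Psi_\mu$ is of class $C^1$, and $\|\Psi_\mu'(v)\|\ge\sqrt{c_0}\,\|I_\mu'(m_\mu(v))\|$ for $v\in\Sigma$. For fixed $\eps>0$ the function $(y,v)\mapsto\Psi_{\eps,y}(v)$ is of class $C^1$, with
\begin{equation}\label{eq:dy}
 \nabla_y\Psi_{\eps,y}(v)=\frac12\int\nabla V(y+\eps x)\,|m_{\eps,y}(v)|^2\,dx .
\end{equation}
\end{itemize}
\end{Prop}

\begin{proof}
\textbf{Step 1.} Bounds. By \eqref{eq:growth}, $I_\mu(v)\ge\frac\sigma4\|v\|^2$ for small $v\in E^+$, uniformly in $\mu$. Thus $\Psi_\mu\ge c_0>0$. On the other hand,
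\[
 I_\mu(u)\le\|u^+\|^2-\frac\sigma2\|u^-\|^2-\frac\lambda p|u|_p^p .
\]
Let $v_n\weakto v\ne0$ and $u_n=t_nv_n+w_n\in E(v_n)$ with $I_{\mu_n}(u_n)\ge0$. Then $\|u_n\|\le Ct_n$ and $|u_n|_p^p\le Ct_n^2$. If $t_n\to\infty$ along a subsequence, then $u_n/t_n$ is bounded in $E$ and tends to $0$ in $L^p$. This gives $v_n=(u_n/t_n)^+\weakto0$, which is false. So $(u_n)$ is bounded. In particular $\Psi_\mu$ is finite.

\smallskip
\textbf{Step 2.} Existence. Let $\mu_n\to\mu$, $v_n\to v\neq0$, and let $u_n=t_nv_n+w_n\in E(v_n)$ satisfy $I_{\mu_n}(u_n)=\Psi_{\mu_n}(v_n)+o(1)$. Along a subsequence, $t_n\to t$, $w_n\weakto w$, and $u_n\to u=tv+w$ a.e. Being a supremum of continuous functions, $\Psi$ is lower semicontinuous in $(\mu,v)$. Together with \eqref{eq:Q1} and Fatou's lemma this yields
\[
 \Psi_\mu(v)+o(1)\le I_{\mu_n}(u_n)\le I_\mu(u)-\frac\sigma2\|w_n-w\|^2+o(1).
\]
Hence $u$ maximizes $I_\mu$ on $E(v)$, and $u_n\to u$. Constant sequences $\mu_n,v_n$ show that a maximizer exists. The continuity in b) follows as soon as it is unique.

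\smallskip
\textbf{Step 3.} Uniqueness. Suppose that $u^+\ne0$ and that $I_\mu'(u)$ vanishes on $\R u\oplus E^-$. This is true for a maximizer. It is also true for a critical point $u\neq 0$, for which $Q_\mu(u)=\int f(|u|)|u|^2>0$. The quadratic form $\widetilde Q(z)=Q_\mu(z)-\int f(|u|)|z|^2$ then satisfies $\widetilde Q(u)=0$ and $\widetilde Q(su+w)=\widetilde Q(w)\le-\sigma\|w\|^2$ for $w\in E^-$. Since $f$ is strictly increasing,
\[
 F(|z|)-F(|u|)\ge\tfrac12f(|u|)\big(|z|^2-|u|^2\big),
\]
with equality only where $|z|=|u|$. For $z=su+w\in E(u^+)$ we obtain
\[
 I_\mu(z)-I_\mu(u)\le\tfrac12\big(\widetilde Q(z)-\widetilde Q(u)\big)\le-\tfrac\sigma2\|w\|^2 .
\]
So $I_\mu(z)\ge I_\mu(u)$ forces $w=0$ and $|z|=|u|$, that is, $z=u$. This proves a) and b).

\smallskip
\textbf{Step 4.} Differentiability. Fix $\eps>0$ and put $\zeta=(y,v)$, $\varphi(\zeta;t,w)=I_{\eps,y}(tv+w)$. As $V$ is Lipschitz, dominated convergence gives
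\[
 \nabla_yI_{\eps,y}(u)=\frac12\int\nabla V(y+\eps x)|u(x)|^2dx=\frac12\int\nabla V(\eps x)|u(x-y/\eps)|^2dx,
\]
and the last expression is continuous in $(y,u)$. Thus $\partial_\zeta\varphi$ is continuous. If $(t,w)$ and $(t',w')$ correspond to the maximizers for $\zeta$ and $\zeta'=(y',v')$, then
\[
 \varphi(\zeta';t,w)-\varphi(\zeta;t,w)\le\Psi_{\eps,y'}(v')-\Psi_{\eps,y}(v)\le\varphi(\zeta';t',w')-\varphi(\zeta;t',w').
\]
By b) and the mean value theorem, both bounds equal $\partial_\zeta\varphi(\zeta;t,w)[\zeta'-\zeta]+o(\|\zeta'-\zeta\|)$. This proves the $C^1$ property, formula \eqref{eq:dy}, and $\Psi_\mu'(v)=t_\mu(v)I_\mu'(m_\mu(v))|_{E^+}$. For $\eps=0$ we argue in the same way with $y$ fixed. Finally, $I_\mu'(m_\mu(v))$ vanishes on $E^-$, and $t_\mu(v)\ge\sqrt{c_0}$ for $v\in\Sigma$.
\end{proof}

Since $\Psi_\mu(sv)=\Psi_\mu(v)$ for $s>0$, the derivatives of $\Psi_\mu$ and of $\Psi_\mu|_\Sigma$ have the same norm at points of $\Sigma$.

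\section{The limit problem}\label{sec:limit}

The index $0$ stands for $\mu=(0,0)$, so that $I_0$ is the energy of \eqref{eq:limit}. We set
\[
 \gamma=\inf_\Sigma\Psi_0\ge c_0 .
\]
By Proposition~\ref{prop:red}, every nontrivial solution of \eqref{eq:limit} has energy at least $\gamma$, and $m_0(v)$ is a least energy solution if $\Psi_0(v)=\gamma$. From $I_0\le J$ we get $\gamma\le\gamma_V$, so $\kappa<\bar\kappa$ implies
\begin{equation}\label{eq:level}
 6\kappa^2\gamma<A^3 .
\end{equation}
We use the sharp Sobolev inequality $\int|\xi||\hat v|^2d\xi\ge(2\pi^2)^{1/3}|v|_3^2$ of Lieb \cite{Lieb}. It extends to $\C^4$-valued functions by Minkowski's inequality, and $(2\pi^2)^{1/3}\ge S^{1/2}$. By the Cauchy--Schwarz inequality, $|V|_\infty+(1-|V|_\infty^2/a^2)^{1/2}|\xi|\le(a^2+|\xi|^2)^{1/2}$. Therefore
\begin{equation}\label{eq:sob}
 Q_0(v)\ge A|v|_3^2\qquad\text{for }v\in E^+ .
\end{equation}

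\begin{Prop}\label{prop:limit}
If $v_n\in\Sigma$, $\Psi_0(v_n)\to\gamma$ and $\Psi_0'(v_n)\to0$, then suitable translates of the $v_n$ have a convergent subsequence.
\end{Prop}

\begin{proof}
\textbf{Step 1.} Vanishing does not occur. Suppose that $|v_n|_p\to0$ along a subsequence, and let $e_n=Q_0(v_n)^{-1/2}v_n$. For each $\tau>0$ we have $F(s)\le\frac\kappa3s^3+\tau(s^2+s^3)+C_\tau s^p$. Hence \eqref{eq:sob} gives
\[
 \gamma\ge\limsup I_0(te_n)\ge\frac{t^2}2-\frac\kappa3A^{-3/2}t^3\qquad\text{for all }t>0 .
\]
This is absurd if $\kappa=0$. If $\kappa>0$, the choice $t=A^{3/2}/\kappa$ contradicts \eqref{eq:level}. So $\liminf|v_n|_p>0$. As in \cite{Lions}, we tile $\R^3$ by unit cubes $\Omega_j$ and sum the embeddings $H^{1/2}(\Omega_j)\subset L^p(\Omega_j)$ to get $|v_n|_p^p\le C\sup_j|v_n|_{L^p(\Omega_j)}^{p-2}$. After translations and passing to a subsequence we therefore have $v_n\weakto v\ne0$.

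\smallskip
\textbf{Step 2.} Strong convergence. By Proposition~\ref{prop:red}, $u_n=m_0(v_n)$ is bounded, $\|u_n^+\|^2\ge c_0$, and $I_0'(u_n)\to0$. Along a subsequence, $u_n\to u$ weakly, in $L^2_{loc}$ and a.e., and $u^+$ is a positive multiple of $v$. Testing with $C_c^\infty$-functions shows $I_0'(u)=0$, whence $I_0(u)\ge\gamma$. The function $G(s)=\frac12f(s)s^2-F(s)$ is positive for $s>0$, and
\[
 \int G(|u_n|)=I_0(u_n)-\tfrac12I_0'(u_n)[u_n]\to\gamma\le I_0(u)=\int G(|u|).
\]
By the lemmas of Fatou and Scheff\'e, $G(|u_n|)\to G(|u|)$ in $L^1$. Thus $G(|u_n|)^{2/3}$ converges in $L^{3/2}$. For every $\tau>0$,
\[
 f(s)s\le\tau(s+s^2)+C_\tau G(s)^{2/3}.
\]
This is clear for small $s$ and on compact subsets of $(0,\infty)$. For large $s$ it follows from $f(s)/s\to0$ if $\kappa=0$, and from $G(s)/s^3\to\kappa/6$ if $\kappa>0$. With $z_n=u_n-u$, \eqref{eq:Q2} and \eqref{eq:weak} now yield $\sigma\|z_n\|^2\le C\tau+o(1)$, where $C$ does not depend on $\tau$. Hence $u_n\to u$, and $v_n=u_n^+/\|u_n^+\|$ converges.
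\end{proof}

To fix the translations we use a barycenter as in \cite{BW,CP}. For $v\in E\setminus\{0\}$ let
\[
 \omega_v(x)=\int_{|x'-x|<1}|v|^2dx',\qquad
 \tilde\omega_v=\big(\omega_v-\tfrac12\max\omega_v\big)_+,\qquad
 \cb(v)=\frac{\int x\,\tilde\omega_v\,dx}{\int\tilde\omega_v\,dx}.
\]
The function $\omega_v$ vanishes at infinity and depends continuously on $v$ in the supremum norm. So the supports of the $\tilde\omega_v$ are bounded, locally uniformly in $v$, and $\cb$ is continuous. Clearly $\cb(v(\cdot+h))=\cb(v)-h$.

\begin{Cor}\label{cor:K}
The set $K=\{v\in\Sigma:\ \Psi_0(v)=\gamma,\ \cb(v)=0\}$ is nonempty and compact.
\end{Cor}

\begin{proof}
Ekeland's variational principle provides a sequence as in Proposition~\ref{prop:limit}. So $\gamma$ is attained, and a translate of a minimizer lies in $K$. The proposition also applies to any sequence $v_n\in K$. If $v_n(\cdot+h_n)\to v$, then $h_n\to-\cb(v)$, and so $v_n$ converges.
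\end{proof}

\section{The augmented problem}\label{sec:aug}

For $\eps>0$ we consider the $C^1$-functional
\[
 \Phi_\eps:M=\R^3\times\Sigma\to\R,\qquad\Phi_\eps(y,v)=\Psi_{\eps,y}(v).
\]
Distances in $M$ are those of the Hilbert space $\R^3\times E^+$. If $(y,v)$ is a critical point of $\Phi_\eps$, then $m_{\eps,y}(v)$ solves \eqref{eq:mu}, which is \eqref{eq:main} after the change of variables $x\mapsto y+\eps x$. The isometries
\[
 T_h^\eps(y,v)=(y+\eps h,\,v(\cdot+h)),\qquad h\in\R^3,
\]
leave $\Phi_\eps$ and $\|\Phi_\eps'\|$ invariant. They also preserve
\[
 Y_\eps(y,v)=y+\eps\cb(v)\qquad\text{and}\qquad d_\eps(\zeta)=\inf_{h\in\R^3}\dist\big(T^\eps_h\zeta,\{0\}\times K\big).
\]
The map $Y_\eps$ gives the position of the spike in the original variables. The function $d_\eps$ is $1$-Lipschitz.

Let $r$ be as in Lemma~\ref{lem:small}. Since $K$ is compact and $\cb$, $m$, $t$ are continuous, we can fix $\rho\in(0,\frac13)$ with the following two properties.
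\begin{itemize}
\item[$(\rho1)$] $V$ is $C^1$ near $\{|y|\le3\rho\}$. If $0<|y|\le3\rho$, then $\nabla V(y)\ne0$; moreover $V(y)<V(0)$ if $y\in X$, and $V(y)>V(0)$ if $y\in X^\perp$.
\item[$(\rho2)$] If $0\le\eps\le\rho$, $|y|\le3\rho$, $k\in K$, $v\in E^+$ and $\|v-k\|\le3\rho$, then
\[
 |\cb(v)|\le1,\qquad\|m_{\eps,y}(v)-m_0(k)\|\le r/2,\qquad6\rho\,t_{\eps,y}(v)\le r .
\]
\end{itemize}
Suppose that $0<\eps_n\le\rho$ and $d_{\eps_n}(\zeta_n)\le2\rho$. We may replace $\zeta_n$ by suitable points $T^{\eps_n}_{h_n}\zeta_n=(y_n,v_n)$ and pass to a subsequence so that, for one $k\in K$,
\begin{equation}\label{eq:norm}
 \mu_n=(\eps_n,y_n)\to\mu=(\eps,y),\qquad v_n\weakto v,\qquad
 |y_n|,\ |y|,\ \|v_n-k\|,\ \|v-k\|\le3\rho .
\end{equation}
In particular $v\ne0$.

\begin{Prop}\label{prop:PS}
Let $0<\eps_n\le\rho$, $d_{\eps_n}(\zeta_n)\le2\rho$ and $\|\Phi_{\eps_n}'(\zeta_n)\|\to0$.
\begin{itemize}
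\item[a)] For suitable $h_n$ the sequence $T^{\eps_n}_{h_n}\zeta_n$ has a convergent subsequence.
\item[b)] If in addition $\eps_n\to0$ and $\Phi_{\eps_n}(\zeta_n)\to\gamma$, then $d_{\eps_n}(\zeta_n)\to0$.
\end{itemize}
\end{Prop}

\begin{proof}
a) We may assume \eqref{eq:norm}. By $(\rho2)$ the functions $u_n=m_{\mu_n}(v_n)$ lie in a closed ball of radius $r/2$. Along a subsequence $u_n\weakto u$, and then $\|u_n-u\|\le r$. Proposition~\ref{prop:red}~c) gives $I_{\mu_n}'(u_n)\to0$, so $u_n\to u$ by Lemma~\ref{lem:small}~b). As $\|u_n^+\|^2\ge c_0$, we have $u\ne0$ and $v_n=u_n^+/\|u_n^+\|\to v$.

b) By \eqref{eq:dy} and dominated convergence,
\[
 0=\lim\int\nabla V(y_n+\eps_nx)|u_n|^2dx=\nabla V(y)\,|u|_2^2 .
\]
Hence $y=0$ by $(\rho1)$, and $\Psi_0(v)=\lim\Psi_{\mu_n}(v_n)=\gamma$. With $h=\cb(v)$ we get $T_h^{\eps_n}(y_n,v_n)\to(0,v(\cdot+h))\in\{0\}\times K$. Since the argument applies to every subsequence, b) follows.
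\end{proof}

\section{The min-max scheme}\label{sec:minmax}

We fix $k_0\in K$ and set $B=\{y\in X:|y|\le\rho\}$ and $\partial B=\{y\in X:|y|=\rho\}$. The disc $B\times\{k_0\}$ will be linked with
\[
 L_\eps=\{\zeta\in M:\ d_\eps(\zeta)\le2\rho,\ Y_\eps(\zeta)\in X^\perp\}.
\]
If $X=\{0\}$, conditions on $\partial B$ are void.

\begin{Prop}\label{prop:upper}
There holds
\[
 \limsup_{\eps\to0}\,\max_{y\in B}\Phi_\eps(y,k_0)\le\gamma\qquad\text{and}\qquad
 \limsup_{\eps\to0}\,\max_{y\in\partial B}\Phi_\eps(y,k_0)<\gamma .
\]
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:red}~b), $\Phi_\eps(y,k_0)\to\Psi_{0,y}(k_0)$ uniformly on $B$. With $u=m_{0,y}(k_0)\ne0$,
\[
 \Psi_{0,y}(k_0)=I_0(u)+\tfrac12\big(V(y)-V(0)\big)|u|_2^2\le\gamma+\tfrac12\big(V(y)-V(0)\big)|u|_2^2 .
\]
Both claims now follow from $(\rho1)$.
\end{proof}

The matching lower estimate is proved in the next section.

\begin{Prop}\label{prop:key}
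There holds $\displaystyle\liminf_{\eps\to0}\,\inf_{L_\eps}\Phi_\eps\ge\gamma$.
\end{Prop}

\begin{Thm}\label{thm:exist}
For small $\eps>0$ there are $y_\eps\in\R^3$ and a solution $z_\eps\in E$ of \eqref{eq:mu} with $y=y_\eps$, such that $y_\eps\to0$ and $\dist(z_\eps,m_0(K))\to0$ as $\eps\to0$.
\end{Thm}

\begin{proof}
By Propositions~\ref{prop:upper} and \ref{prop:key} there are numbers $\delta_\eps>0$ with $\delta_\eps\to0$ such that, for small $\eps$,
\begin{equation}\label{eq:link}
 \max_B\Phi_\eps(\cdot,k_0)\le\gamma+\delta_\eps,\qquad
 \max_{\partial B}\Phi_\eps(\cdot,k_0)\le\gamma-2\delta_\eps,\qquad
 \inf_{L_\eps}\Phi_\eps\ge\gamma-\delta_\eps .
\end{equation}
Let $N_\eps=\{\zeta\in M:\ d_\eps(\zeta)\le2\rho,\ |\Phi_\eps(\zeta)-\gamma|\le2\delta_\eps\}$. By Proposition~\ref{prop:PS}~b) there is $\eta>0$ such that, for all small $\eps$,
\begin{equation}\label{eq:shell}
 \|\Phi_\eps'\|\ge\eta\quad\text{on }N_\eps\cap\{d_\eps\ge\rho\}.
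\end{equation}
Fix $\eps$ so small that moreover $3\delta<\eta\rho/2$, where $\delta=\delta_\eps$. We claim that $N_\eps$ contains a critical point of $\Phi_\eps$.

Suppose not. As $N_\eps$ is closed and invariant under the $T_h^\eps$, Proposition~\ref{prop:PS}~a) gives $\|\Phi_\eps'\|\ge\eta'$ on $N_\eps$ for some $\eta'>0$, which may depend on $\eps$. On the set of regular points of $\Phi_\eps$ there is a locally Lipschitz tangent vector field $Z$ with $\|Z\|=1$ and $\Phi_\eps'[Z]\ge\frac12\|\Phi_\eps'\|$, namely a normalized pseudo-gradient field \cite{Palais}. Choose a locally Lipschitz function $\chi:M\to[0,1]$ with
\[
 \chi=1\ \text{ on }N_\eps\cap\{\Phi_\eps\ge\gamma-\delta\},\qquad
 \chi=0\ \text{ on }\{\Phi_\eps\le\gamma-2\delta\}\cup\{\|\Phi_\eps'\|\le\eta'/2\}.
\]
The bounded field $-\chi Z$ generates a global flow $\phi^s$ on $M$, along which $\Phi_\eps$ does not increase.

Consider the orbit of $(y,k_0)$ with $y\in B$. It starts in $\{d_\eps\le\rho\}$. Unless it is stationary, its energy stays in $[\gamma-2\delta,\gamma+\delta]$. If it reached $\{d_\eps=2\rho\}$, it would contain an arc of length at least $\rho$ in $N_\eps\cap\{d_\eps\ge\rho\}$. By \eqref{eq:shell} the energy would drop on this arc by at least $\eta\rho/2>3\delta$, which is impossible. So the orbit remains in $\{d_\eps\le2\rho\}$. As long as its energy is at least $\gamma-\delta$, the energy therefore decreases at a rate of at least $\eta'/2$. At time $s=5\delta/\eta'$ it is below $\gamma-\delta$, and \eqref{eq:link} shows that $\phi^s(y,k_0)\notin L_\eps$.

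Let $P_X$ be the orthogonal projection onto $X$. We have shown that the continuous map
\[
 B\to X,\qquad y\mapsto P_XY_\eps\big(\phi^s(y,k_0)\big),
\]
has no zero. It is the identity on $\partial B$, because these orbits are stationary and $\cb(k_0)=0$. This contradicts Brouwer's theorem. (For $X=\{0\}$ the contradiction is immediate.)

Thus there are critical points $(y_\eps,v_\eps)\in N_\eps$, and $d_\eps(y_\eps,v_\eps)\to0$ by Proposition~\ref{prop:PS}~b). After applying suitable $T_h^\eps$ we have $y_\eps\to0$ and $\dist(v_\eps,K)\to0$. By Proposition~\ref{prop:red}, $z_\eps=m_{\eps,y_\eps}(v_\eps)$ has the required properties.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Otherwise there are $\eps_n\to0$ and $\zeta_n\in L_{\eps_n}$ with $\limsup\Phi_{\eps_n}(\zeta_n)<\gamma$. We may assume \eqref{eq:norm}, now with $\mu=(0,y)$. Since $y_n+\eps_n\cb(v_n)\in X^\perp$ and $|\cb(v_n)|\le1$, we have $y\in X^\perp$. So $V(y)\ge V(0)$ by $(\rho1)$, which implies $\Psi_\mu(v)\ge\Psi_0(v)\ge\gamma$.

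Write $u=m_\mu(v)=tv+w$ and $z_n=t(v_n-v)\in E^+$. Then $z_n\weakto0$, and $\|z_n\|\le6\rho t\le r$ by $(\rho2)$. Moreover $u+z_n=tv_n+w\in E(v_n)$. Lemma~\ref{lem:small}~a) gives
\[
 \liminf\Phi_{\eps_n}(\zeta_n)\ge\liminf I_{\mu_n}(u+z_n)\ge I_\mu(u)=\Psi_\mu(v)\ge\gamma,
\]
a contradiction.\qed

\section{Profile of the solutions}\label{sec:profile}

It remains to obtain pointwise information on the solutions $z_\eps$ of Theorem~\ref{thm:exist}. We use the arguments of Brezis--Kato \cite{BK} and Combes--Thomas \cite{CoT}. Throughout, $\eps$ is small and constants do not depend on it.

The inverse of $D$ is the convolution with the matrix $\Gamma=D\big(e^{-a|x|}/(4\pi|x|)\big)$, and
\[
 |\Gamma(x)|\le C|x|^{-2}e^{-a|x|/2}.
\]
In particular $\Gamma\in L^q$ for $1\le q<3/2$. The equation for $z_\eps$ becomes
\begin{equation}\label{eq:int}
 z_\eps=\Gamma*(W_\eps z_\eps),\qquad W_\eps=f(|z_\eps|)-V(y_\eps+\eps x),\qquad|W_\eps|\le C(1+|z_\eps|).
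\end{equation}

\begin{Prop}\label{prop:decay}
The functions $z_\eps$ belong to $H^1$, are uniformly equicontinuous, and satisfy $|z_\eps(x)|\le Ce^{-c|x|}$ with $c=(a-|V|_\infty)/4$.
\end{Prop}

\begin{proof}
\textbf{Step 1.} Uniform bounds. Let $\widetilde W_\eps=W_\eps$ where $|z_\eps|>R$, and $\widetilde W_\eps=0$ elsewhere. Since $z_\eps$ approaches a compact subset of $L^3$, the norm $|\widetilde W_\eps|_3$ is as small as we wish for $R$ large and $\eps$ small. By the inequalities of Hardy--Littlewood--Sobolev and H\"older, the operator $\Lambda_\eps z=\Gamma*(\widetilde W_\eps z)$ satisfies
\[
 |\Lambda_\eps z|_q\le C_q|\widetilde W_\eps|_3\,|z|_q\qquad\text{for }3/2<q<\infty .
\]
We fix $R$ so that $\Lambda_\eps$ has norm at most $\frac12$ on both $L^3$ and $L^8$. The functions $(W_\eps-\widetilde W_\eps)z_\eps$ are bounded in $L^3$, and $\Gamma\in L^1\cap L^{24/19}$. By Young's inequality, $g_\eps=\Gamma*\big((W_\eps-\widetilde W_\eps)z_\eps\big)$ is bounded in $L^3\cap L^8$. Now \eqref{eq:int} reads $z_\eps-\Lambda_\eps z_\eps=g_\eps$, so $z_\eps=\sum_{j\ge0}\Lambda_\eps^jg_\eps$ is bounded in $L^8$.

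Consequently $W_\eps z_\eps$ is bounded in $L^2\cap L^4$. This gives $z_\eps\in H^1$. As $\Gamma\in L^{4/3}$, it also follows from \eqref{eq:int} that the $z_\eps$ are uniformly bounded and uniformly equicontinuous.

\smallskip
\textbf{Step 2.} Decay. The $z_\eps$ are uniformly equicontinuous and approach a compact subset of $L^2$. Hence there is $R'$ such that $f(|z_\eps(x)|)\le c$ for $|x|\ge R'$ and all small $\eps$. Let $\psi=e^{2c\min\{|x|,n\}}$. Then $|\nabla\psi|\le2c\psi$ and $D(\psi z_\eps)=\psi W_\eps z_\eps-i(\alpha\cdot\nabla\psi)z_\eps$, so that
\[
 a|\psi z_\eps|_2\le|D(\psi z_\eps)|_2\le(|V|_\infty+3c)\,|\psi z_\eps|_2+C
\]
with $C$ independent of $n$. Since $a-|V|_\infty-3c=c$, letting $n\to\infty$ shows that $e^{2c|x|}z_\eps$ is bounded in $L^2$. By Step~1, $e^{c|x|}W_\eps z_\eps$ is then bounded in $L^4$. Finally, \eqref{eq:int} and $c<a/2$ give
\[
 e^{c|x|}|z_\eps(x)|\le\big|e^{c|\cdot|}\Gamma\big|_{4/3}\,\big|e^{c|\cdot|}W_\eps z_\eps\big|_4\le C .\qedhere
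\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $u_\eps(x)=z_\eps\big((x-y_\eps)/\eps\big)$ solves \eqref{eq:main}. Since $0\notin m_0(K)$, the norms $|z_\eps|_2$ are bounded away from $0$. By Proposition~\ref{prop:decay} and $|z_\eps|_2^2\le|z_\eps|_\infty|z_\eps|_1$, so are the norms $|z_\eps|_\infty$. Hence $|z_\eps|$ attains its maximum at a point $x_\eps'$ with $|x_\eps'|\le C$. Then $x_\eps=y_\eps+\eps x_\eps'\to0$ is a maximum point of $|u_\eps|$, and the estimate in $(i)$ follows from Proposition~\ref{prop:decay}.

Every sequence $\eps_n\to0$ has a subsequence along which $x_\eps'\to x'$ and $z_\eps\to z\in m_0(K)$ in $E$. Then $U_\eps=z_\eps(\cdot+x_\eps')$ converges in $L^2$ to $U=z(\cdot+x')$, which is a least energy solution of \eqref{eq:limit}. By uniform equicontinuity the convergence is uniform. This proves $(ii)$.
\end{proof}

\end{document}
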